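\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\LL}{\mathscr L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\sa}{\mathsf a}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional Cahn-Hilliard system]{Regularization, convergence and nonconvergence for the fractional Cahn-Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behavior of the fractional Cahn-Hilliard system with Dirichlet conditions. In every dimension and for all fractional orders, each weak solution becomes bounded, whatever the growth of the potential. For singular potentials, it separates from the pure phases. If the potential is real analytic, the solution converges uniformly to a single equilibrium. This removes the growth and boundedness hypotheses from a theorem of Akagi, Schimperna and Segatti. Analyticity cannot be weakened to smoothness: in every dimension $N\ge3$ we construct a nonconvergent solution for a $C^\infty$ potential that is independent of $x$ and analytic except at two points. The construction also covers the heat equation $u_t=\Delta u+f(u)$.
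\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a smooth bounded domain. We ask whether every solution of
\begin{equation}\label{CH}
\begin{aligned}
&u_t+(-\Delta)^sw=0,\quad w=(-\Delta)^\sigma u+g(u)&&\text{in }\Omega\times(0,\infty),\\
&u=w=0&&\text{in }(\R^N\setminus\Omega)\times(0,\infty),\\
&u|_{t=0}=u_0&&\text{in }\Omega
\end{aligned}
\end{equation}
converges as $t\to\infty$. Here $(-\Delta)^r$ is the Fourier multiplier $|\xi|^{2r}$ on $\R^N$, and $g$ is the derivative of a possibly nonconvex potential. The case $s,\sigma\in(0,1)$ was introduced in \cite{ASS1}. We allow $0\le s\le1$ and $0<\sigma\le1$. Thus $s=\sigma=1$ is the classical Cahn-Hilliard system, and $(s,\sigma)=(0,1)$ is the semilinear heat equation.

The usual tool for such questions is the \L ojasiewicz-Simon inequality \cite{Loj,Sim}. It was applied to the classical system by Rybka and Hoffmann \cite{RH} for polynomial potentials, and by Abels and Wilke \cite{AW} for logarithmic ones in dimension at most three. Grasselli and Poiatti \cite{GP} recently treated nonconstant mobilities in dimensions two and three, using an elliptic De Giorgi iteration at times of small dissipation. For a fractional system built on spectral Neumann operators, which we do not consider, convergence is listed as open in \cite{BGS}.

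The closest work is that of Akagi, Schimperna and Segatti \cite[Theorem 4]{ASS2}. They prove convergence for \eqref{CH} in the energy space when $g$ is uniformly analytic, or when $g$ is analytic on the positive side of the origin and the limit is positive. They also need one of two further hypotheses. Either $g$ has at most Sobolev critical growth, or the solution is known to be bounded, which they establish when $2s+4\sigma>N$. Even for $g(u)=u^3-u$, this leaves open the range $2s+4\sigma\le3$ in dimension three, and all orders in dimensions $N\ge6$.

We show that neither hypothesis is needed (Theorems \ref{T1} and \ref{T2}). The main point is an $\vep$-regularity estimate: a solution that is close to an equilibrium in a negative Sobolev norm is uniformly close to it one unit of time later. The system has no maximum principle, so the truncations of De Giorgi's method are unavailable. We subtract solutions of a linear problem instead. This requires an $L^\infty$ theory for the product of two fractional Dirichlet Laplacians, which do not commute.

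It remains to ask whether analyticity is needed. For $u_t=\Delta u+f(x,u)$, nonconvergent bounded solutions were constructed by Pol\'a\v cik and Rybakowski \cite{PR} and by Pol\'a\v cik and Simondon \cite{PS}. They use the dependence on $x$ to place a planar gradient flow of the type in \cite{PdM} on a center manifold. That freedom is absent from \eqref{CH}. We know of no earlier example on a bounded domain with a smooth nonlinearity independent of $x$, even for the heat equation. Theorem \ref{T3} provides one. We keep the center manifold strategy of \cite{PR,PS}, and obtain the necessary freedom from the behavior of $g$ near the maximum and the minimum of a family of eigenfunctions.

Section \ref{S2} fixes the setting and Section \ref{S3} states the results. Section \ref{S4} contains the linear theory. The three theorems are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}. Two computations are deferred to the Appendix.

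\section{Preliminaries}\label{S2}

\subsection{Function spaces and operators}
We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For $0\le r\le1$, set
\[
X_r=\{v\in H^r(\R^N):v=0\text{ a.e. outside }\Omega\},\qquad [v]_r=\|(-\Delta)^{r/2}v\|_{L^2(\R^N)} .
\]
Let $A_r:X_r\to X_r'$ be the operator associated with $[\,\cdot\,]_r^2$. We abbreviate
\[
A=A_\sigma,\qquad B=A_s^{-1},\qquad H=X_s',\qquad \|v\|_*^2=\langle v,Bv\rangle,\qquad \vartheta=\frac{s}{s+\sigma}<1 .
\]
Finally, $D=\{v\in X_\sigma:Av\in L^\infty(\Omega)\}$, with norm $\|v\|_D=\|Av\|_\infty$.

\subsection{Elliptic facts}
We use the following standard properties, for $0<r\le1$.
\begin{enumerate}
\item[(E1)] Let $\Delta_\Omega$ be the Dirichlet Laplacian. Then $[v]_r$ is equivalent to $\|(-\Delta_\Omega)^{r/2}v\|_2$, with the same domain \cite[Chapter 1]{LM}. In particular, $X_\sigma\subset L^2$ compactly and
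\begin{equation}\label{interp}
\|v\|_2\le C[v]_\sigma^{\vartheta}\|v\|_*^{1-\vartheta}.
\end{equation}
\item[(E2)] On any bounded open set, $|(A_r+1)^{-1}f|\le G_r*|f|$. Here $G_r\ge0$ is the kernel of $(1+(-\Delta)^r)^{-1}$ on $\R^N$, and it lies in $L^1\cap L^q$ for some $q>1$. The operator $A_r^{-1}$ preserves positivity. It maps $L^p$ boundedly into $L^{\tilde p}$ if $2\le p\le\tilde p\le\infty$ and $1/p-1/\tilde p\le\vep_r$, for some $\vep_r>0$.
\item[(E3)] $D\hookrightarrow C^{0,\sigma}(\R^N)$ \cite[Proposition 1.1]{RS}. If $\phi\in D$ is positive in $\Omega$ and $A\phi=V\phi$ with $V$ bounded, then $\phi\ge c\dist(\cdot,\partial\Omega)^\sigma$ in $\Omega$. This is Hopf's lemma; for $\sigma<1$ see \cite{GS} and \cite[Section 6]{ASS2}.
\end{enumerate}

\subsection{Weak solutions and $\omega$-limit sets}
Let $\lambda_1$ be the first eigenvalue of $A$, and let $I\ni0$ be an open interval. Our standing assumption is the following.
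\begin{enumerate}
\item[(G)] $g\in C^1(I)$, $g(0)=0$ and $g'\ge-\lambda$ for some $\lambda\ge0$. Moreover, $|g|\to\infty$ at each finite endpoint of $I$, and $\widehat g(r):=\int_0^rg\ge-\frac{\lambda'}2r^2-C$ on $I$ for some $\lambda'<\lambda_1$.
\end{enumerate}
For $I=\R$, this follows from the hypotheses of the existence theorem in \cite{ASS2}. For $I=(-1,1)$, it includes the logarithmic potential. Extend $\widehat g$ by its limits at finite endpoints and by $+\infty$ outside $\overline I$. Set
\[
E(v)=\frac12[v]_\sigma^2+\int_\Omega\widehat g(v),\qquad \Phi(v)=E(v)+\frac\lambda2\|v\|_2^2,\qquad\beta(r)=g(r)+\lambda r .
\]

We recall how solutions are obtained from \cite[Chapters III--IV]{Br}. The Yosida approximations of $\beta$ satisfy $\langle Av,\beta_\vep(v)\rangle\ge0$. Hence the $L^2$-subdifferential of $\Phi$ is $A+\beta$, and $\|\beta(v)\|_2\le\|Av+\beta(v)\|_2$. By \eqref{interp}, $E+c\|\cdot\|_*^2$ is convex and lower semicontinuous on $H$ for large $c$. So, if $E(u_0)<\infty$, the gradient flow of $E$ in $H$ is the unique pair with
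\[
u\in L^\infty(0,\infty;X_\sigma),\quad u_t\in L^2(0,\infty;H),\quad g(u)\in L^2_{\rm loc}([0,\infty);L^2),
\]
\begin{equation}\label{weak}
-Bu_t=w=Au+g(u),\qquad u(0)=u_0 .
\end{equation}
The function $E(u(t))$ is locally absolutely continuous, and
\begin{equation}\label{energy}
\frac{d}{dt}E(u)=-\|u_t\|_*^2=-[w]_s^2 .
\end{equation}
We call $(u,w)$ the \emph{weak solution}. By uniqueness, it is the solution of \cite{ASS2} in the setting of that paper. An \emph{equilibrium} is a function $\phi\in X_\sigma$ with $g(\phi)\in L^2$ and $A\phi+g(\phi)=0$.

The orbit is precompact in $H$. Let $\omega(u)\neq\emptyset$ be the set of its limit points as $t\to\infty$.

\begin{lemma}\label{Lomega}
Every $\phi\in\omega(u)$ is an equilibrium, belongs to $D$, and satisfies $E(\phi)=\lim_{t\to\infty}E(u(t))$. All elements of $\omega(u)$ take their values in one compact interval $J\subset I$.
\end{lemma}

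\begin{proof}
Let $u(t_n)\to\phi$ in $H$. By \eqref{energy}, there are $\tau_n\in(t_n,t_n+1)$ with $w(\tau_n)\to0$ in $L^2$. By \eqref{energy} and \eqref{interp}, $u(\tau_n)\to\phi$ in $L^2$. Since $w(\tau_n)+\lambda u(\tau_n)\in\partial\Phi(u(\tau_n))$, we get $\lambda\phi\in\partial\Phi(\phi)$ and $\Phi(u(\tau_n))\to\Phi(\phi)$.

Put $\psi=\lambda A^{-1}|\phi|$. Testing the equation for $\pm\phi-\psi$ with its positive part gives $|\phi|\le\psi$. Iterating (E2), we find $\|\phi\|_\infty\le C\|\phi\|_2\le C_0$, uniformly on $\omega(u)$. If $I$ has a finite upper endpoint, choose $r\in I$ with $\beta(r)>\lambda C_0$. Testing with $(\phi-r)_+$ gives $\phi\le r$. The lower endpoint is treated in the same way. Hence $g(\phi)$ is bounded and $\phi\in D$.
\end{proof}

\section{Main results}\label{S3}

Throughout, $0\le s\le1$ and $0<\sigma\le1$ are arbitrary. The first result needs no analyticity.

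\begin{theorem}[Eventual boundedness and separation]\label{T1}
Let $N\ge1$, assume {\rm(G)}, and let $(u,w)$ be a weak solution. There are $t_*>0$ and a compact interval $J'\subset I$ such that $u(x,t)\in J'$ for all $t\ge t_*$ and $x\in\Omega$. Moreover, as $t\to\infty$,
\[
\|u_t\|_{L^\infty(\Omega\times(t,\infty))}+\|w\|_{L^\infty(\Omega\times(t,\infty))}+\dist_D(u(t),\omega(u))\to0 .
\]
\end{theorem}

For $\phi\in\omega(u)$, consider the following conditions.
\begin{enumerate}
\item[(A1)] $g$ is real analytic in a neighborhood of the interval $\phi(\overline\Omega)$.
\item[(A2)] $\phi>0$ in $\Omega$. For some $b>\max\phi$, we have $g\in C^\infty(0,b)$ and $|g^{(n)}(r)|\le CK^nn!\,r^{-n}$ for $0<r<b$ and $n\ge1$.
\end{enumerate}

\begin{theorem}[Convergence to equilibrium]\label{T2}
Let $N\ge1$, assume {\rm(G)}, and let $(u,w)$ be a weak solution. If some $\phi\in\omega(u)$ satisfies {\rm(A1)} or {\rm(A2)}, then $u(t)\to\phi$ in $D$, and hence in $X_\sigma\cap C^{0,\sigma}(\R^N)$. There is $\theta\in(0,1/2]$ such that, for large $t$,
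\[
\|u(t)-\phi\|_D\le\begin{cases}Ct^{-\theta/(1-2\theta)}&\text{if }\theta<1/2,\\ Ce^{-ct}&\text{if }\theta=1/2.\end{cases}
\]
In particular, if $g$ is real analytic in $I$, every weak solution converges.
\end{theorem}

Each of the four cases of \cite[Theorem 4]{ASS2} implies (A1) or (A2). (The derivative bounds are assumed there for large $n$ only; on bounded intervals the others follow by integration.)

The next result shows that (A1) can fail at the two endpoints of $\phi(\overline\Omega)$ alone and convergence be lost.

\begin{theorem}[Nonconvergence]\label{T3}
Let $N\ge3$ and $m=128/81$. There are a smooth bounded domain $\Omega\subset\R^N$ and a function $g\in C^\infty(\R)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $g$ satisfies {\rm(G)}, is globally Lipschitz, and is real analytic in $\R\setminus\{-m,1\}$.
\item[\rm(ii)] System \eqref{CH} has a bounded weak solution whose $\omega$-limit set is a nontrivial segment of equilibria, each with range $[-m,1]$.
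\end{enumerate}
For $N=3$, $\Omega$ is a spherical shell. The choice $(s,\sigma)=(0,1)$ gives a bounded nonconvergent solution of $u_t=\Delta u-g(u)$ with $u|_{\partial\Omega}=0$.
\end{theorem}

\begin{remark}
We leave three questions undecided: boundedness at all positive times, the analogue of Theorem \ref{T3} for $N\le2$, and convergence to sign-changing equilibria for $g(u)=|u|^{p-2}u-\lambda u$ when $p$ is not an even integer.
\end{remark}

\section{Linear estimates}\label{S4}

The form $[\,\cdot\,]_\sigma^2$ defines a positive self-adjoint operator $\mathcal A$ on $H$, with compact inverse $A^{-1}B$. Let $(e_j)$ be an orthonormal basis of $H$ with $Ae_j=\mu_jBe_j$. Put
\[
S(t)=e^{-t\mathcal A},\qquad T(t)h=\sum_je^{-\mu_jt}(h,e_j)e_j .
\]
For $h\in L^2_tL^2_x$, the solution of $Bz_t+Az=h$ in $L^2_tX_\sigma\cap C_tH$ is
\begin{equation}\label{duhamel}
z(t)=S(t)z(0)+\int_0^tT(t-r)h(r)\,dr .
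\end{equation}

\begin{lemma}\label{Lsemi}
There is $\kappa>0$ such that, for $t>0$ and $p\in\{1,2,\infty\}$,
\[
\|S(t)\|_{H\to L^\infty}\le Ct^{-\kappa},\qquad\|T(t)\|_{L^p\to L^p}\le Ct^{-\vartheta}.
\]
\end{lemma}

\begin{proof}
By (E2), $\mathcal A^{-\kappa}$ maps $H$ into $L^\infty$ for a large integer $\kappa$. This gives the first bound. Since $T(t)$ is symmetric on $L^2$, it suffices to prove the second for $p=\infty$. If $s=0$, then $T(t)=e^{-tA}$ is a contraction. Let $s>0$. Then
\[
T(t)=\frac1{2\pi i}\int_\Gamma e^{\zeta t}(A+\zeta B)^{-1}\,d\zeta,
\]
where $\Gamma$ consists of the rays $\arg\zeta=\pm3\pi/4$. So it is enough to prove
\begin{equation}\label{res}
\|(A+\zeta B)^{-1}h\|_\infty\le C|\zeta|^{-\sigma/(s+\sigma)}\|h\|_\infty\qquad(\zeta\in\Gamma\setminus\{0\}).
\end{equation}
Dilate by the factor $\rho=|\zeta|^{1/(2s+2\sigma)}$. This reduces \eqref{res} to the case $|\zeta|=1$ on the domain $\rho\Omega$, with a constant independent of $\rho$. We work on $\rho\Omega$ and localize an $L^2$ estimate, in the spirit of Stewart \cite{St}. Let $V_r$ denote $X_r(\rho\Omega)$ with the full $H^r(\R^N)$ norm.

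\emph{Step 1: an $L^2$ estimate.} For $r,r'\in\{s,\sigma\}$, we have
\begin{equation}\label{ehr}
\|v\|_2\le C\big([v]_r+\|v\|_{V_{r'}'}\big)
\end{equation}
uniformly in $\rho$. Indeed, let $\Pi$ be the spectral projection of $-\Delta_{\rho\Omega}$ onto $[0,1]$. The equivalence in (E1) is invariant under dilations. Hence $\|v-\Pi v\|_2\le C[v]_r$ and $\|\Pi v\|_{V_{r'}}\le C\|\Pi v\|_2$. Pairing $v$ with $\Pi v$ gives \eqref{ehr}.

Now suppose that
\begin{equation}\label{sys}
A_\sigma z+\zeta p=f_1,\qquad A_sp-z=f_2 .
\end{equation}
Put $U=\|z\|_{V_\sigma}+\|p\|_{V_s}$ and $F=\|f_1\|_{V_\sigma'}+\|f_2\|_{V_s'}$. Test the equations with $\bar z$ and $\bar p$, and eliminate $\int p\bar z$. This gives $\big|[z]_\sigma^2+\zeta[p]_s^2\big|\le FU$, and so $[z]_\sigma^2+[p]_s^2\le CFU$. By \eqref{ehr} and \eqref{sys},
\[
\|z\|_2+\|p\|_2\le C([z]_\sigma+[p]_s+F).
\]
Therefore $U\le CF$.

\emph{Step 2: localization.} Let $z=(A+\zeta B)^{-1}h$ and $p=Bz$, so that \eqref{sys} holds with $f_1=h$ and $f_2=0$. For $L\ge1$, put $|v|_L=\sup_{x_0}\|v\|_{L^2(B_L(x_0))}$. Let $\eta=\eta_0((\cdot-x_0)/L)$, where $\eta_0\in C_c^\infty(B_2)$ equals $1$ on $B_1$. For $r<1$, symmetrizing the singular integral gives
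\[
\langle[A_r,\eta]v,\psi\rangle=C_{N,r}\iint\frac{(\eta(x)-\eta(y))(\psi(x)-\psi(y))}{|x-y|^{N+2r}}\,v(y)\,dx\,dy-\int v\psi\,(-\Delta)^r\eta .
\]
Both $|(-\Delta)^r\eta(y)|$ and $\int|\eta(x)-\eta(y)|^2|x-y|^{-N-2r}dx$ are bounded by
\[
CL^{-2r}\big(1+|y-x_0|/L\big)^{-N-2r}.
\]
The Cauchy-Schwarz inequality and a covering by balls of radius $L$ now yield
\[
\|[A_r,\eta]v\|_{V_r'}\le CL^{-r}|v|_L .
\]
For $r=1$, this follows from $\langle[A_1,\eta]v,\psi\rangle=\int v(2\nabla\eta\cdot\nabla\psi+\psi\Delta\eta)$. Apply Step 1 to $(\eta z,\eta p)$ and take the supremum over $x_0$:
\[
|z|_L+|p|_L\le CL^{N/2}\|h\|_\infty+CL^{-\min\{s,\sigma\}}(|z|_L+|p|_L).
\]
Fixing $L$ large, we obtain $|z|_L+|p|_L\le C\|h\|_\infty$.

\emph{Step 3: the uniform bound.} Let $v=|z|+|p|$ and $G=G_s+G_\sigma$. By (E2), $v\le G*(v+|h|)$. Finitely many applications of Young's inequality show that $v$ is bounded. Split $G$ into a part of $L^1$ norm at most $1/2$ and a bounded part with compact support. Then
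\[
\|v\|_\infty\le\tfrac12\|v\|_\infty+C|v|_L+C\|h\|_\infty ,
\]
which proves \eqref{res}.
\end{proof}

For a bounded measurable function $V=V(x,t)$, write $\LL z=Bz_t+Az+Vz$. By \eqref{interp} and Lions' theorem, the Cauchy problem for $\LL z=h\in L^2_tL^2_x$ with datum in $H$ is uniquely solvable in $L^2_tX_\sigma\cap C_tH$.

\begin{lemma}\label{Llin}
Let $|V|\le L$ and $0<t_1\le2$, and let $\LL z=h$ on $(0,t_1)$. The following hold, with $C$ depending on $V$ only through $L$.
\begin{enumerate}
\item[\rm(a)] If $h=0$, then for $0<t\le t_1$,
\[
\|z(t)\|_*^2+\int_0^t[z]_\sigma^2\le C\|z(0)\|_*^2,\qquad\|z(t)\|_\infty\le Ct^{-\kappa}\|z(0)\|_* .
\]
\item[\rm(b)] If $z(0)=0$, then $\int_0^{t_1}\|z\|_1\le C\int_0^{t_1}\|h\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first bound in (a), test with $z$ and use \eqref{interp} and Gronwall's lemma. For the second, we may assume by density that $z(0)$ is a finite combination of the $e_j$. By Lemma \ref{Lsemi}, Picard iteration in \eqref{duhamel}, with $h$ replaced by $-Vz$, converges in $L^\infty$. Hence $Z=\sup_tt^\kappa\|z(t)\|_\infty$ is finite. Applying \eqref{duhamel} on $((1-\vep)t,t)$, with $\vep\le1/2$, gives
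\[
Z\le C\vep^{-\kappa}\|z(0)\|_*+C\vep^{1-\vartheta}Z ,
\]
and we choose $\vep$ small. For (b), we have
\[
\|z(t)\|_1\le C\int_0^t(t-r)^{-\vartheta}\big(L\|z(r)\|_1+\|h(r)\|_1\big)\,dr .
\]
Integrate against $e^{-Kt}dt$ with $K$ large, and absorb the term containing $z$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

\begin{propo}[$\vep$-regularity]\label{Peps}
For each compact interval $J\subset I$ there are $\vep,C>0$ with the following property. If $\phi$ is an equilibrium with values in $J$, and a weak solution satisfies $\|u(t_0)-\phi\|_*\le\vep$, then
\[
\|u(t)-\phi\|_\infty\le C\|u(t_0)-\phi\|_*\qquad\text{for }t_0+1\le t\le t_0+2 .
\]
\end{propo}

\begin{proof}
We may take $t_0=0$. Let $v=u-\phi$, and choose $\delta>0$ with $J+[-2\delta,2\delta]\subset I$. Write
\[
g(u)-g(\phi)=Vv+\gamma .
\]
Here $V$ is the difference quotient of $g$ where $|v|\le2\delta$, and $V=-\lambda$ elsewhere. Then $|V|\le L(J)$, $\gamma\in L^2(\Omega\times(0,2))$, and
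\begin{equation}\label{sign}
\LL v=-\gamma,\qquad\gamma v\ge2\delta|\gamma| .
\end{equation}

We construct increasing times $t_k<1$ and functions $y_k$, starting from $y_0=v$, such that
\begin{equation}\label{ind}
\LL y_k=-\gamma\quad\text{and}\quad|v-y_k|\le\delta\qquad\text{in }\Omega\times(t_k,2).
\end{equation}
Assume \eqref{ind}, and put $a_k=\|y_k(t_k)\|_*$. By \eqref{sign}, $\gamma y_k\ge\delta|\gamma|$. Testing with $y_k$ therefore gives
\begin{equation}\label{cacc}
\int_{t_k}^2\big([y_k]_\sigma^2+\|\gamma\|_1\big)\le Ca_k^2 .
\end{equation}
Notice that $\gamma$ appears to the first power, while the right-hand side is quadratic.

Let $d_k$ solve $\LL d_k=0$ with $d_k(t_k)=y_k(t_k)$, and set $y_{k+1}=y_k-d_k$. Then $\LL y_{k+1}=-\gamma$ and $y_{k+1}(t_k)=0$. By Lemma \ref{Llin} and \eqref{cacc},
\begin{equation}\label{two}
\int_{t_k}^2\|y_{k+1}\|_1\le Ca_k^2,\qquad\int_{t_k}^2[y_{k+1}]_\sigma\le Ca_k .
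\end{equation}
Nash's inequality reads $\|f\|_2\le C\|f\|_1^\alpha[f]_\sigma^{1-\alpha}$, with $\alpha=2\sigma/(N+2\sigma)$. Together with H\"older's inequality, it yields $\int_{t_k}^2\|y_{k+1}\|_*\le Ca_k^{1+\alpha}$. We can thus choose $t_{k+1}$ with $2^{-k-2}<t_{k+1}-t_k<2^{-k-1}$ and
\[
a_{k+1}\le C_12^ka_k^{1+\alpha},\qquad\|d_k\|_{L^\infty(\Omega\times(t_{k+1},2))}\le C_12^{\kappa k}a_k .
\]
The second inequality comes from Lemma \ref{Llin}(a), and $C_1$ is independent of $k$.

Fix $j\ge\max\{\kappa+1,1/\alpha\}$, and then $\vep$ with $C_1\vep^\alpha\le2^{-j}$ and $2C_1\vep\le\delta$. By induction, $a_k\le2^{-jk}a_0$ and
\[
|v-y_{k+1}|\le\sum_{i=0}^k|d_i|\le2C_1a_0\le\delta\qquad\text{in }\Omega\times(t_{k+1},2).
\]
So \eqref{ind} holds for every $k$. By \eqref{two}, $y_k\to0$ in $L^1(\Omega\times(1,2))$. Hence $|v|\le2C_1a_0$ a.e.\ in that cylinder. Continuity in $H$ extends the bound to every $t\in[1,2]$.
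\end{proof}

Since $\dist_H(u(t),\omega(u))\to0$, Lemma \ref{Lomega} and Proposition \ref{Peps} show that the distance from $u(t)$ to $\omega(u)$ in $L^\infty$ tends to zero. This gives $t_*$ and $J'$.

For $0<\tau\le1$, the function $z=u(\cdot+\tau)-u$ solves $\LL z=0$ after time $t_*$, with $V$ bounded independently of $\tau$. Let $t\ge t_*+2$. By Lemma \ref{Llin}(a),
\[
\|z(t)\|_\infty\le C\int_r^{r+\tau}\|u_t\|_*\qquad\text{for all }r\in[t-2,t-1].
\]
Integrate in $r$, divide by $\tau$, and let $\tau\to0$. Since $w=-Bu_t$ and $B$ is bounded on $L^\infty$, we obtain, for a.e.\ $t$,
\begin{equation}\label{ut}
\|u_t(t)\|_\infty+\|w(t)\|_\infty\le C\int_{t-2}^t\|u_t\|_* .
\end{equation}
The right-hand side tends to zero by \eqref{energy}. For $\phi\in\omega(u)$, we have $A(u-\phi)=w-g(u)+g(\phi)$. Therefore
\begin{equation}\label{Dest}
\|u(t)-\phi\|_D\le C\int_{t-2}^t\|u_t\|_*+C\|u(t)-\phi\|_\infty .
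\end{equation}
This holds for a.e.\ large $t$, and then for all large $t$ by weak lower semicontinuity. The theorem follows.\qed

\section{Proof of Theorem \ref{T2}}\label{S6}

Write $\MM v=Av+g(v)$. We need the following variant of \cite[Theorem 5]{ASS2}. The proof is the usual reduction of \cite{Sim}. The use of Hopf's lemma under (A2) comes from \cite{FS,ASS2}.

\begin{lemma}\label{LS}
Under {\rm(A1)} or {\rm(A2)}, there are $\theta\in(0,1/2]$ and $C,\delta>0$ such that
\[
|E(v)-E(\phi)|^{1-\theta}\le C\|\MM v\|_{X_\sigma'}
\]
whenever $v\in X_\sigma$, $\|v-\phi\|_\infty<\delta$ and $\|\MM v\|_{X_\sigma'}\le1$.
\end{lemma}

\begin{proof}
If $\|h\|_D$ is small, the series $\sum_ng^{(n)}(\phi)h^n/n!$ converges geometrically in $L^\infty$ to $g(\phi+h)$. Under (A1), this follows from $D\subset L^\infty$. Under (A2), it follows from $|h|\le C\|h\|_D\,\phi$, which is a consequence of (E3). Thus $\MM:D\to L^\infty$ and $E:D\to\R$ are analytic near $\phi$.

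Let $\mathcal L=A+g'(\phi)$, and let $P$ be the $L^2$-projection onto its finite-dimensional kernel $\NN$. By the Fredholm alternative, $\mathcal L+P:X_\sigma\to X_\sigma'$ is an isomorphism. Iterating (E2) shows that $\NN\subset D$ and that $\mathcal L+P:D\to L^\infty$ is an isomorphism too. The analytic inverse function theorem provides an analytic map $\Psi$ from a neighborhood of $P\phi$ in $\NN$ into $D$, with
\[
(\MM+P)\Psi(\xi)=\xi,\qquad\Psi(P\phi)=\phi .
\]
\L ojasiewicz's gradient inequality \cite{Loj} for the analytic function $E\circ\Psi$ gives
\begin{equation}\label{finite}
|E(\Psi(\xi))-E(\phi)|^{1-\theta}\le C|\nabla(E\circ\Psi)(\xi)|\le C\|\MM\Psi(\xi)\|_{X_\sigma'} .
\end{equation}

For $v$ as in the statement, let $\bar v=\Psi(Pv)$. Then
\[
\MM v=(\MM+P)v-(\MM+P)\bar v=(\mathcal L+P+W)(v-\bar v),
\]
where the function $W$ is small in $L^\infty$ if $\delta$ is small. Hence $[v-\bar v]_\sigma\le C\|\MM v\|_{X_\sigma'}$. Since $g'$ is bounded between $v$ and $\bar v$, it follows that
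\[
\|\MM\bar v\|_{X_\sigma'}\le C\|\MM v\|_{X_\sigma'},\qquad|E(v)-E(\bar v)|\le C\|\MM v\|_{X_\sigma'}^2 .
\]
Combine these bounds with \eqref{finite}, using $2(1-\theta)\ge1$.
\end{proof}

Put $e(t)=E(u(t))-E(\phi)$, which decreases to zero. If $e$ vanishes at some time, the solution equals $\phi$ from then on. So assume $e>0$. By Proposition \ref{Peps}, there is $\vep'>0$ such that $\|u(t-1)-\phi\|_*\le\vep'$ implies $\|u(t)-\phi\|_\infty<\delta$.

Let $u(t_n)\to\phi$ in $H$, and let $t_n'\le\infty$ be the first time after $t_n$ at which $\|u-\phi\|_*=\vep'$. For large $n$, \eqref{ut} allows us to use Lemma \ref{LS} a.e.\ in $(t_n+1,t_n'+1)$. With \eqref{energy}, it gives
\begin{equation}\label{length}
e^{1-\theta}\le C\|u_t\|_*,\qquad\|u_t\|_*\le-C(e^\theta)' .
\end{equation}
Consequently,
\[
\int_{t_n}^{t_n'}\|u_t\|_*\le e(t_n)^{1/2}+Ce(t_n)^\theta\to0 .
\]
So $t_n'=\infty$ for large $n$, and
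\[
\|u(t)-\phi\|_*\le\int_t^\infty\|u_t\|_*\le Ce(t)^\theta
\]
for large $t$. Proposition \ref{Peps} and \eqref{Dest} then give $\|u(t)-\phi\|_D\le Ce(t-2)^\theta$. Finally, \eqref{energy} and \eqref{length} imply $e'\le-ce^{2(1-\theta)}$, which integrates to the stated rates.\qed

\section{Proof of Theorem \ref{T3}}\label{S7}

We take $g$ linear on $[-m,1]$, in such a way that there is a two-dimensional set of equilibria. On one edge of this set, the equilibria have maximum $1$ and minimum $-m$. Just outside that edge, the energy is governed by $g$ near these two values. We use them to make the region of positive energy zigzag as it approaches the edge.

\subsection{The domain and the eigenfunctions}
Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$ on $S^2$. Let $\Sigma\subset O(3)$ be generated by the sign changes and the cyclic permutations of the coordinates. Put $m_+=1$ and $m_-=m$. The next two lemmas are proved in the Appendix.

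\begin{lemma}\label{Lharm}
The $\Sigma$-invariant subspace of $\mathcal H_{10}$ has a basis $Y_0,Y_1$, where $Y_0$ is even and $Y_1$ is odd under $x_1\leftrightarrow x_2$. There is $\tau_0\in(0,1)$ such that $Y^\tau=Y_0+\tau Y_1$ has range $[-m,1]$ for $|\tau|\le\tau_0$. Moreover, as $k\to\infty$,
\[
J_\pm(k,\tau):=k\int_{S^2}\Big(\frac{\pm Y^\tau}{m_\pm}\Big)_+^k\to c_\pm(\tau)\quad\text{in }C^1[-\tau_0,\tau_0],
\]
where
\[
c_+(\tau)=\frac{12\pi}{55\sqrt{1-\tau^2}},\qquad c_-=\frac{16\pi}{55}.
\]
The integrals $k^2\int_{S^2}(\pm Y^\tau/m_\pm)_+^{k-1}|Y_1|$ stay uniformly bounded.
\end{lemma}

Write $x=(x',x'')\in\R^3\times\R^{N-3}$, and let
\[
\Omega=\{x:(|x'|-\varrho)^2+|x''|^2<1\}.
\]
We regard spherical harmonics as functions of $x'/|x'|$.

\begin{lemma}\label{Ltube}
For large $\varrho$, the operator $A$ has an eigenvalue $\Lambda>0$ whose eigenspace is $R\,\mathcal H_{10}$. Here $R=R(|x'|,x'')\ge0$ is H\"older continuous and $\max R=1$.
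\end{lemma}

Fix such a $\varrho$. From now on all functions are $\Sigma$-invariant in $x'$. The kernel $\NN$ of $A-\Lambda$ is then spanned by $\varphi_0=RY_0$ and $\varphi_1=RY_1$. By parity, these are orthogonal in $H$.

\subsection{The nonlinearity}
Fix $0<\tau_1<\tau_2<\tau_0$. Since $c_+'>0$ on $[\tau_1,\tau_2]$ and $c_-$ is a positive constant, we can choose numbers $\alpha_\pm$ such that $q=\alpha_+c_++\alpha_-c_-$ maps $[\tau_1,\tau_2]$ onto $[-3,3]$, with $q'>0$. For $y>0$, set
\[
\mu(y)=e^{-1/y^3},\qquad\varsigma(y)=\sin\log y,
\]
\[
\sa_+(y)=\alpha_+\varsigma+\Lambda e^{2y-1/y},\qquad
\sa_-(y)=\alpha_-\varsigma+\frac{1-2\varsigma^2}{c_-}+\Lambda m^2e^{2y-1/y}.
\]
Define
\begin{equation}\label{defg}
G=0\ \text{ on }[-m,1],\qquad G(\pm m_\pm e^y)=\mu(y)\sa_\pm(y),\qquad g(r)=-\Lambda r+G'(r).
\end{equation}
Then $g$ is smooth, and it is analytic except at $-m$ and $1$. Also $g'$ is bounded, and $g(r)/r\to\Lambda$ as $|r|\to\infty$. This proves (i).

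The amplitudes are chosen so that, as $y\to0$,
\begin{equation}\label{defh}
\sa_+(y)c_+(b)+\sa_-(y)c_-=h(y,b)+o(1),\qquad h(y,b):=\varsigma(y)q(b)+1-2\varsigma(y)^2 .
\end{equation}
Let $\chi$ be a standard cutoff that equals $1$ on the $\delta$-neighborhood of $[-m,1]$ and vanishes outside the $2\delta$-neighborhood. Put $\gamma=(\chi G)'$. Since $G$ is flat at $-m$ and $1$, we have $\|\gamma'\|_\infty\to0$ as $\delta\to0$. We first solve
\begin{equation}\label{cut}
Bu_t+(A-\Lambda)u+\gamma(u)=0 .
\end{equation}

\subsection{Reduction to the plane}
We use the Lyapunov-Perron construction of a center manifold (cf.\ \cite{VI}). Let $(f_j)$ be an orthonormal basis of $H$ with $(A-\Lambda)f_j=\nu_jBf_j$. Choose $\eta>0$ such that $|\nu_j|\ge3\eta$ whenever $\nu_j\ne0$. Let $T^+(t)$, $T^0$ and $T^-(t)$ be the parts of $\sum_je^{-\nu_jt}(\cdot,f_j)f_j$ with $\nu_j>0$, $\nu_j=0$ and $\nu_j<0$. By \eqref{interp},
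\[
\|T^\pm(t)\|_{L^2\to L^2}\le C(1+|t|^{-\vartheta})e^{-2\eta|t|}\qquad(\pm t>0).
\]
Let $\mathcal Y$ be the space of $U\in C(\R;L^2)$ for which the norm $\sup_te^{-\eta|t|}\|U(t)\|_2$ is finite. The operator
\[
\mathcal KU(t)=\int_0^tT^0U(r)\,dr+\int_{-\infty}^tT^+(t-r)U(r)\,dr-\int_t^\infty T^-(t-r)U(r)\,dr
\]
is bounded on $\mathcal Y$. Fix $\delta$ so that $\|\mathcal K\|\,\|\gamma'\|_\infty\le1/2$.

For $\xi\in\NN$, the equation $U=\xi-\mathcal K\gamma(U)$ has a unique solution $U_\xi\in\mathcal Y$. Expanding in $(f_j)$ shows that $U_\xi$ is the only solution of \eqref{cut} in $\mathcal Y$ whose $\NN$-component at $t=0$ is $\xi$. The map $\Psi(\xi)=U_\xi(0)$ is Lipschitz into $L^2$. Comparison with the constant function $\xi$ gives
\begin{equation}\label{cm}
\|\Psi(\xi)-\xi\|_2\le C\|\gamma(\xi)\|_2 .
\end{equation}
By uniqueness and time translation, $u(t)=\Psi(\xi(t))$ solves \eqref{cut} whenever $\xi=a\varphi_0+b\varphi_1$ solves the Lipschitz system
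\begin{equation}\label{ode}
\|\varphi_0\|_*^2\,\dot a=-(\gamma(\Psi(\xi)),\varphi_0),\qquad\|\varphi_1\|_*^2\,\dot b=-(\gamma(\Psi(\xi)),\varphi_1).
\end{equation}
Such a $u$ is locally Lipschitz into $L^2$, so $u_t$ and $Au$ belong to $L^\infty_{\rm loc}(\R;L^2)$. The points with $a=1$ and $|b|\le\tau_0$ are rest points of \eqref{ode}, because there $\gamma(\xi)=0$.

\subsection{Asymptotics of the reduced system}
Write $a=e^y$ and $k=3y^{-4}$. We work in the rectangle
\[
\mathcal R=\{0<y\le y_0,\ \tau_1\le b\le\tau_2\},
\]
with $y_0$ small. There $\xi=aRY^\tau$, where $\tau=b/a$. Set
\[
F(a,b)=\int_\Omega G(\xi),\qquad M(y)=\frac{\mu(y)}{4\pi k}\int_\Omega R^k .
\]
Since $R$ is H\"older continuous with maximum $1$, there is $d>0$ such that
\begin{equation}\label{M}
cy^d\mu(y)\le M(y)\le C\mu(y).
\end{equation}

\begin{lemma}\label{Lasy}
As $y\to0$, uniformly in $b\in[\tau_1,\tau_2]$,
\[
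F=M(h+o(1)),\qquad F_a=kM(h+o(1)),\qquad F_b=M(\varsigma q'+o(1)).
\]
Moreover, \eqref{ode} takes the form
\begin{equation}\label{ode2}
\|\varphi_0\|_*^2\,\dot a=-F_a+o(M),\qquad\|\varphi_1\|_*^2\,\dot b=-F_b+o(M).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\pm m_\pm e^{y-t}$ with $t\ge0$. We claim that
\begin{align*}
G(r)&=\mu(y)\big[e^{-kt}(\sa_\pm(y)+O(y))+O(e^{-1/y})\big],\\
G'(r)&=\frac{k\mu(y)}{\pm m_\pm a}\big[e^{-(k-1)t}(\sa_\pm(y)+O(y))+O(e^{-1/y})\big].
\end{align*}
For $t\le y^3$, use $\mu(y-t)=\mu(y)e^{-kt}(1+O(y))$, together with $\sa_\pm=O(1)$ and $\sa_\pm'=O(1/y)$. For $t>y^3$, we have $e^{-(k-1)t}\le Ce^{-3/y}$. In that range, convexity of $y^{-3}$ also gives $|G(r)|+|G'(r)|\le Cy^{-4}\mu(y)e^{-3/y}$. The claim follows.

Now take $r=\xi(x)$, so that $e^{-t}=R\,(\pm Y^\tau/m_\pm)$, and integrate over $\Omega$. The errors $O(e^{-1/y})$ are negligible by \eqref{M}. The errors $O(y)$ are controlled by the bounds in Lemma \ref{Lharm}. We obtain
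\begin{align*}
F&=M\Big(\sum_\pm\sa_\pm J_\pm(k,\tau)+o(1)\Big),\\
aF_a+bF_b=\int_\Omega\xi G'(\xi)&=kM\Big(\sum_\pm\sa_\pm J_\pm(k,\tau)+o(1)\Big),\\
F_b=\int_\Omega G'(\xi)RY_1&=\frac Ma\Big(\sum_\pm\sa_\pm\partial_\tau J_\pm(k,\tau)+o(1)\Big).
\end{align*}
Lemma \ref{Lharm} and \eqref{defh} give the three expansions.

Finally, $\|\gamma(\xi)\|_\infty+\|\gamma'(\xi)\|_\infty\le Cy^{-8}\mu(y)$, and $\gamma''$ is bounded. Taylor's formula and \eqref{cm} give
\[
\|\gamma(\Psi(\xi))-\gamma(\xi)\|_1\le Cy^{-16}\mu(y)^2=o(M).
\]
Since $\varphi_0$ and $\varphi_1$ are bounded and $\gamma(\xi)=G'(\xi)$, this proves \eqref{ode2}.
\end{proof}

\subsection{An oscillating orbit}
In this subsection, a prime on $F$, $\Theta$ or $|q|$ denotes the derivative along \eqref{ode} \emph{with time reversed}. If $|\varsigma|\le1/10$, then $h\ge1/2$. Lemma \ref{Lasy} therefore shows that, for small $y_0$,
\begin{equation}\label{lyap}
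|\nabla F|\ge cM\quad\text{and}\quad F'\ge c|\nabla F|^2\qquad\text{in }\mathcal R .
\end{equation}
On $\mathcal R\cap\{F>0\}$, put $\Theta=1/|\log F|$. For small $y_0$, we have $F\le e^{-2}$. Thus $0<\Theta\le1/2$ and $\Theta'>0$. We claim that, on this set,
\begin{equation}\label{barrier}
|q|'\le\Theta'\qquad\text{wherever }|q|\ge2 .
\end{equation}
Suppose $q\ge2$. If $\varsigma\le-1/10$, then $F_b\le-cM$, so $|q|'<0$ by \eqref{ode2}. If $\varsigma\ge-1/10$, then $h\ge1/2$. In that case $F$ is comparable to $M$ and $F_a\ge ckM$. By \eqref{M}, $|\log F|$ is comparable to $y^{-3}$. Hence
\[
\Theta'=\frac{F'}{F\log^2F}\ge ck^2My^6\ge cy^{-2}M,\qquad\text{whereas}\qquad|q|'\le CM .
\]
This proves \eqref{barrier} for $q\ge2$, if $y_0$ is small. The case $q\le-2$ is symmetric, since $h$ is unchanged under $(\varsigma,q)\mapsto(-\varsigma,-q)$.

For large $n$, let $p_n\in\mathcal R$ be the point with $y=e^{-n\pi}$ and $q=0$. There $h=1$, so $F(p_n)>0$. Follow the reversed orbit from $p_n$. While it stays in $\mathcal R$, it satisfies $F\ge F(p_n)$, which keeps it away from $y=0$. By \eqref{barrier}, it also satisfies $|q|\le5/2$. By \eqref{lyap}, it cannot stay in $\mathcal R$ forever. So it reaches the side $y=y_0$ at some time $T_n$, at a point $\bar p_n$. The vector field is Lipschitz and vanishes on $y=0$, so $T_n\to\infty$.

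Let $\bar p$ be a limit point of $(\bar p_n)$. By continuous dependence, the \emph{forward} orbit of \eqref{ode} from $\bar p$ stays for all $t\ge0$ in the compact set
\[
\{0\le y\le y_0,\ |q|\le5/2,\ F\ge0\}.
\]
By uniqueness, $y(t)>0$ for all $t$. By \eqref{lyap}, $\int_0^\infty M(y(t))^2dt<\infty$. Since $y$ is Lipschitz in $t$, it follows that $y(t)\to0$.

Therefore $\varsigma(y(t))$ takes each of the values $1$ and $-1$ at arbitrarily large times. On the other hand, $F\ge0$ forces $h\ge-o(1)$. We have $h=q-1$ when $\varsigma=1$, and $h=-q-1$ when $\varsigma=-1$. Thus
\[
\limsup_{t\to\infty}q(b(t))\ge1,\qquad\liminf_{t\to\infty}q(b(t))\le-1 .
\]
So the limit points of $b(t)$ form an interval $[b_-,b_+]\subset[\tau_1,\tau_2]$ with $b_-<b_+$.

\subsection{Conclusion}
Let $u(t)=\Psi(\xi(t))$ be the corresponding solution of \eqref{cut}. Put $\phi^t=\varphi_0+b(t)\varphi_1$. Each $\phi^t$ has range $[-m,1]$ and is an equilibrium of both \eqref{cut} and \eqref{weak}. By \eqref{cm}, $\|u(t)-\phi^t\|_2\to0$.

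For fixed $t$, the function $u(\cdot)-\phi^t$ solves $\LL z=0$ with $|V|\le\Lambda+\|\gamma'\|_\infty$. Lemma \ref{Llin}(a) gives
\[
\|u(t+1)-\phi^t\|_\infty\le C\|u(t)-\phi^t\|_*\to0 .
\]
Hence $\chi=1$ near the range of $u(t)$ for all large $t$. After a shift in time, $u$ is a bounded weak solution of \eqref{CH} with the nonlinearity \eqref{defg}, and
\[
\omega(u)=\{\varphi_0+b\varphi_1:b_-\le b\le b_+\}.
\]
This proves (ii).\qed

\appendix

\section{Proof of Lemma \ref{Lharm}}

Let $p_i=x_i^2$, let $e_1,e_2,e_3$ be their elementary symmetric polynomials, and let
\[
\mathcal V=(p_1-p_2)(p_2-p_3)(p_3-p_1).
\]
The $\Sigma$-invariant polynomials form the space $\R[e_1,e_2,e_3]\oplus\mathcal V\,\R[e_1,e_2,e_3]$. Its homogeneous parts of degrees $10$ and $8$ in $x$ have dimensions $7$ and $5$. So the invariant subspace of $\mathcal H_{10}$ has dimension $2$.

Let $P_\ell$ denote the Legendre polynomials. On $S^2$, where $e_1=1$, define
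\[
Y_0=\frac{128}{65}\sum_{i=1}^3P_{10}(x_i),\qquad Y_1=\frac{55}6\,\mathcal V\,(3e_1^2-17e_2).
\]
The first is a sum of zonal harmonics. The second is harmonic because $\Delta(\mathcal Ve_1^2)=68\mathcal Ve_1$ and $\Delta(\mathcal Ve_2)=12\mathcal Ve_1$. We have
\[
256P_{10}(x)=46189x^{10}-109395x^8+90090x^6-30030x^4+3465x^2-63,
\]
and Newton's identities give
\[
Y_0=1-\tfrac{11}2Z,\qquad Z=5e_2-17e_2^2-89e_3+323e_2e_3 .
\]

We claim that $0\le Z\le38/81$, with equality only when $e_2=0$ and $e_2=1/3$, respectively. For fixed $e_2$, the function $Z$ is affine in $e_3$. By Lagrange's rule, $e_3$ is extremal only where some $p_i$ vanishes or two of them coincide. So it suffices to check these two cases.

If some $p_i=0$, then $e_2\le1/4$ and $Z=e_2(5-17e_2)\le25/68<38/81$. Here $Z>0$ unless $e_2=0$.

If $(p_1,p_2,p_3)=(p,p,1-2p)$, with $t=3p\in[0,3/2]$, then
\begin{align*}
Z&=\tfrac25p\big[(5-43p+69p^2)^2+p^2(31-101p+84p^2)\big],\\
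38-81Z&=2(1-t)^2(19-97t+561t^2-323t^3).
\end{align*}
The quadratic $31-101p+84p^2$ has negative discriminant. For $t\le1$, the cubic is at least $19-97t+238t^2>0$. For $1\le t\le3/2$, it is positive because $t(561-323t)>97$. The claim follows.

Thus $Y_0$ attains its maximum $1$ exactly at the six points on the coordinate axes. It attains its minimum $-128/81$ exactly at the eight points on the diagonals. The group $\Sigma$ is transitive on each of these sets. By rotational symmetry about each such point and $\Delta_{S^2}Y_0=-110Y_0$, we have in local normal coordinates $z$
\[
\pm Y_0/m_\pm=1-\tfrac{55}2|z|^2+O(|z|^3).
\]
At $(1,0,0)$ we have $Y_1=-\frac{55}2(z_1^2-z_2^2)+O(|z|^3)$, and at the diagonal points $Y_1=O(|z|^3)$.

It follows that, for small $\tau$, $Y^\tau$ has the same extremal points and values as $Y_0$, and these extrema are nondegenerate. Substitute $z=\tilde z/\sqrt k$ near each of them, in $J_\pm$, in $\partial_\tau J_\pm$ and in the last integral of the lemma. Dominated convergence gives the remaining assertions. Each maximum contributes $2\pi/(55\sqrt{1-\tau^2})$ to $c_+$, and each minimum contributes $2\pi/55$ to $c_-$.\qed

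\section{Proof of Lemma \ref{Ltube}}

The operator $A$ commutes with the action of $O(3)$ on $x'$. So it decomposes according to the spaces $\mathcal H_\ell$. For $f=f(|x'|,x'')$ and $Y\in\mathcal H_\ell$ of mean square one, the form $Q_\ell(f)=[fY]_\sigma^2$ does not depend on $Y$. Let $\lambda_{\ell,1}\le\lambda_{\ell,2}\le\cdots$ be its eigenvalues.

\emph{Step 1: $\lambda_{\ell,1}$ has a nonnegative eigenfunction and increases strictly with $\ell$.} For $\sigma=1$, this follows from
\begin{equation}\label{Q1}
Q_\ell(f)=Q_0(f)+\ell(\ell+1)\int_\Omega f^2|x'|^{-2}.
\end{equation}
For $\sigma<1$, use
\[
[v]_\sigma^2=c_\sigma\int_0^\infty\big(\|v\|_2^2-(e^{t\Delta}v,v)\big)t^{-1-\sigma}dt .
\]
On the $\ell$-th sector, the heat kernel is a positive factor independent of $\ell$ times the modified Bessel function $I_{\ell+1/2}(|x'||y'|/2t)$. The latter is positive and strictly decreasing in $\ell$. Hence $Q_\ell(|f|)\le Q_\ell(f)$, and $Q_\ell(f)<Q_{\ell+1}(f)$ if $0\le f\not\equiv0$.

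\emph{Step 2: $|Q_\ell(f)-Q_0(f)|\le C_\ell\varrho^{-2\sigma}\|f\|_2^2$.} For $\sigma=1$, use \eqref{Q1}. For $\sigma<1$, average over an orthonormal basis of $\mathcal H_\ell$. The addition theorem gives
\[
Q_\ell(f)-Q_0(f)=C_{N,\sigma}\iint f(x)f(y)\,\frac{1-P_\ell\big(x'\cdot y'/(|x'||y'|)\big)}{|x-y|^{N+2\sigma}}\,dx\,dy .
\]
On $\Omega\times\Omega$, the numerator lies between $0$ and $C_\ell\min\{1,|x-y|^2/\varrho^2\}$. Schur's test gives the bound.

\emph{Step 3: the limit $\varrho\to\infty$.} Let $r=|x'|$, and extend $rf(r,x'')$ as an odd function of $r$. This map conjugates the Laplacian on $O(3)$-invariant functions to the Laplacian on odd functions in $\R^{N-2}$. The same is then true of its powers. The domain becomes two unit balls whose centers are $2\varrho$ apart. Their interaction vanishes if $\sigma=1$, and has operator norm $O(\varrho^{2-N-2\sigma})$ if $\sigma<1$.

With Step 2, it follows that for fixed $\ell$ and $j$, $\lambda_{\ell,j}$ tends to the $j$-th eigenvalue of $A_\sigma$ on the unit ball of $\R^{N-2}$. The first of these eigenvalues is simple. So, for large $\varrho$,
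\[
\Lambda:=\lambda_{10,1}<\lambda_{\ell,2}\qquad\text{for all }\ell\le10 .
\]
By Step 1, $\lambda_{\ell,1}<\Lambda$ for $\ell<10$, and $\lambda_{\ell,j}>\Lambda$ for $\ell>10$ and all $j$. The eigenspace of $\Lambda$ is therefore $R\,\mathcal H_{10}$, with $R\ge0$. By (E2) and (E3), each $RY$ with $Y\in\mathcal H_{10}$ is H\"older continuous, and hence so is $R$.\qed

\begin{thebibliography}{99}
\bibitem{AW} H. Abels and M. Wilke, Convergence to equilibrium for the Cahn-Hilliard equation with a logarithmic free energy, Nonlinear Anal. 67 (2007), 3176--3193.
\bibitem{ASS1} G. Akagi, G. Schimperna and A. Segatti, Fractional Cahn-Hilliard, Allen-Cahn and porous medium equations, J. Differential Equations 261 (2016), 2935--2985.
\bibitem{ASS2} G. Akagi, G. Schimperna and A. Segatti, Convergence of solutions for the fractional Cahn-Hilliard system, J. Funct. Anal. 276 (2019), 2663--2715. Numbering as in arXiv:1801.01722.
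\bibitem{BGS} A. Bonfoh, M. Grasselli and G. Schimperna, A doubly fractional Cahn-Hilliard equation with singular potential: regularity and the global attractor, arXiv:2612.07038.
\bibitem{Br} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.
\bibitem{FS} E. Feireisl and F. Simondon, Convergence for semilinear degenerate parabolic equations in several space dimensions, J. Dynam. Differential Equations 12 (2000), 647--673.
\bibitem{GP} M. Grasselli and A. Poiatti, Convergence to equilibrium of weak solutions to the Cahn-Hilliard equation with non-degenerate mobility and singular potential, arXiv:2510.17296.
\bibitem{GS} A. Greco and R. Servadei, Hopf's lemma and constrained radial symmetry for the fractional Laplacian, Math. Res. Lett. 23 (2016), 863--885.
\bibitem{LM} J.-L. Lions and E. Magenes, Non-homogeneous boundary value problems and applications, Vol. I, Springer, 1972.
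\bibitem{Loj} S. \L ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in: Les \'equations aux d\'eriv\'ees partielles, CNRS, Paris, 1963, 87--89.
\bibitem{PdM} J. Palis and W. de Melo, Geometric theory of dynamical systems, Springer, 1982.
\bibitem{PR} P. Pol\'a\v cik and K. P. Rybakowski, Nonconvergent bounded trajectories in semilinear heat equations, J. Differential Equations 124 (1996), 472--494.
\bibitem{PS} P. Pol\'a\v cik and F. Simondon, Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains, J. Differential Equations 186 (2002), 586--610.
\bibitem{RS} X. Ros-Oton and J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, J. Math. Pures Appl. 101 (2014), 275--302.
\bibitem{RH} P. Rybka and K.-H. Hoffmann, Convergence of solutions to Cahn-Hilliard equation, Comm. Partial Differential Equations 24 (1999), 1055--1077.
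\bibitem{Sim} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.
\bibitem{St} H. B. Stewart, Generation of analytic semigroups by strongly elliptic operators, Trans. Amer. Math. Soc. 199 (1974), 141--162.
\bibitem{VI} A. Vanderbauwhede and G. Iooss, Center manifold theory in infinite dimensions, Dynamics Reported (N.S.) 1 (1992), 125--163.
\end{thebibliography}

\end{document}
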